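\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,pifont}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathbb U}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\silver}{\mathbb V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\Coll}{\operatorname{Coll}}
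\newcommand{\restric}{{\upharpoonright}}
\newcommand{\cmark}{\ding{51}}
\newcommand{\xmark}{\ding{55}}

\begin{document}

\title[Measurability and nonmeager filters]{Lebesgue measurability and a nonmeager filter of sets with upper density one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We force with sets of upper density one, together with finite blocks that witness their density. Starting from an inaccessible cardinal, we obtain a model of $\ZF+\DC$ in which all sets of reals are Lebesgue measurable, although there are a nonmeager $P$-filter and a set that is not Miller measurable. In this model, the classical tree-forcings whose regularity property holds for all sets are exactly the $\omega^\omega$-bounding ones.
\end{abstract}

\maketitle

\section{Introduction}

In Solovay's model \cite{Solovay} all sets of reals have all the familiar regularity properties at once. It is natural to ask which of these properties imply which others over $\ZF+\DC$. Each of them belongs to a forcing, and the forcings fall into two groups.

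\vspace{3mm}
\begin{center}
\begin{tabular}{|c|c|c|}\hline
Forcing & Regularity property & $\omega^\omega$-bounding\\ \hline
Random & Lebesgue measurability & \cmark\\ \hline
Silver & doughnut property & \cmark\\ \hline
Sacks & Marczewski measurability & \cmark\\ \hline
Miller & Miller measurability & \xmark\\ \hline
Cohen & Baire property & \xmark\\ \hline
Laver & Laver measurability & \xmark\\ \hline
Mathias & Ramsey property & \xmark\\ \hline
\end{tabular}
\end{center}
\vspace{3mm}

When asserted of all sets, Lebesgue measurability is the strongest property of the first group, and Miller measurability is the weakest of the second, see \cite{BL,FFK}. Shelah \cite{Shelah85} proved that Lebesgue measurability does not imply the Baire property. Friedman and Schrittesser \cite{FS} obtained a projective counterexample, and Larson and Zapletal \cite[Ch.~14]{LZ} derived Shelah's theorem by balanced forcing. Laguzzi \cite{Laguzzi} separated Silver from Miller measurability, in a model in which Lebesgue measurability fails as well. This leaves the sharpest comparison between the two groups: \emph{if all sets are Lebesgue measurable, are all sets Miller measurable?}

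A second question concerns filters on $\omega$. An ultrafilter is neither measurable nor meager, and a rapid filter is not measurable either \cite{Talagrand}. The latter fact is the basis of Raisonnier's proof \cite{Raisonnier} that measurability needs an inaccessible. If all sets have the Baire property or the Ramsey property, then every filter is meager \cite{Talagrand,Mathias}. \emph{If all sets are Lebesgue measurable, is every filter meager?} Under the continuum hypothesis there are universally measurable nonmeager filters (see \cite{Larson}), but this says nothing about the other sets that can be defined from such a filter.

To our knowledge neither question has been answered. We answer both negatively, in one model.

\begin{maintheorem}
If $\ZFC$ with an inaccessible cardinal is consistent, then so is $\ZF+\DC$ together with the following statements.
\begin{enumerate}
\item All sets of reals are universally measurable.
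\item All sets of reals are Sacks and Silver measurable, and they are $\silver^+_\varepsilon$-measurable for every $\varepsilon\in(0,1]$.
\item There is a nonmeager $P$-filter whose members have upper density one.
\item There is a set of reals that is not Miller measurable.
\end{enumerate}
\end{maintheorem}

Here $\silver^+_\varepsilon$ is the Silver forcing with splitting levels of upper density $\geq\varepsilon$, introduced by Laguzzi, Mildenberger and Stuber-Rousselle \cite{LMS}. Our forcing resembles their treatment of upper density in \cite[Section~2]{LMS}: the size of an infinite set is witnessed by a sequence of finite pieces, and one may thin out the set as long as such pieces are left intact. We make finite pieces, called blocks, a part of the condition, and we allow a stronger condition to \emph{merge} blocks. Discarding blocks makes the generic filter nonmeager. Merging blocks lets one ground model condition answer a question about a random real for almost all random reals at once. We then conclude as in \cite[Section~8]{LMS}, by homogeneity and a condition all of whose branches are generic.

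The general scheme of forcing with a $\sigma$-closed order over Solovay's model goes back to Di Prisco and Todorcevic \cite{DT}. The reduction to mutually generic conditions in Lemma~\ref{decision} is the balance argument of \cite{LZ}. Our order on block sequences is related to the condensation order of Matet forcing \cite{Matet}. Families of finite sets have been used to analyse filters by Bartoszy\'nski \cite{Bartoszynski} and by Hru\v{s}\'ak and Minami \cite{HM}.

We do not settle the related problem of whether a diffuse finitely additive probability measure on $\omega$ yields a nonmeasurable set (compare \cite{PS,FW}). The sets of measure one form a nonmeager filter, and our theorem only shows that this fact cannot suffice.

Sections~2 and~3 deal with the forcing that adds the filter, and Section~4 with a simpler forcing that takes care of~(4). In Section~5 we study their product over Solovay's model, and in Section~6 we prove the Main Theorem. Section~7 shows that Laver measurability cannot take the place of Lebesgue measurability. First we fix some terminology.

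\begin{definition}
\begin{enumerate}[(a)]
\item The \emph{upper density} of $A\subseteq\omega$ is $\limsup_n |A\cap n|/n$.
\item All filters are proper filters on $\omega$ that contain the cofinite sets. A filter is a \emph{$P$-filter} if each of its countable subsets has a lower bound in the filter with respect to $\subseteq^*$.
\item A subset of $\omega^\omega$ is \emph{bounded} if it has an upper bound with respect to $\leq^*$. It is \emph{superperfect} if it is the body of a Miller tree.
\item A \emph{tree-forcing} $\Q$ is a set of perfect trees, ordered by inclusion and closed under the restrictions $c\restric t$ to nodes $t\in c$. A set $X$ is \emph{$\Q$-measurable} if below every $c\in\Q$ there is $d$ with $[d]\subseteq X$ or $[d]\cap X=\emptyset$.
\item A set $X\subseteq2^\omega$ is \emph{universally measurable} if it is measurable for the completion of every Borel probability measure.
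\end{enumerate}
\end{definition}

\begin{fact}[Talagrand \cite{Talagrand}]\label{talagrand}
A filter has the Baire property iff it is meager. This happens iff there is a partition of $\omega$ into finite intervals such that every member of the filter meets all but finitely many of them.
\end{fact}

\section{Upper density one with blocks}

\begin{definition}
A condition in $\U$ is a sequence $p=\langle b_n:n<\omega\rangle$ of nonempty finite subsets of $\omega$, the \emph{blocks} of $p$, such that $\max b_n<\min b_{n+1}$ and
\begin{equation}\label{heavy}
\lim_{n\to\infty}\frac{|b_n|}{\max b_n+1}=1.
\end{equation}
We put $A_p=\bigcup_nb_n$. We let $q\leq p$ iff $A_q\subseteq^*A_p$ and all but finitely many blocks of $q$ include a block of $p$.
\end{definition}

The intervals $[n!,(n+1)!)$, $n\geq1$, form a condition. By \eqref{heavy}, every $A_p$ has upper density one. We use two ways of strengthening a condition: passing to a subsequence, and merging finite groups of consecutive blocks. Both preserve \eqref{heavy}, since the quotient for a merged block is at least the quotient for its last part.

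\begin{lemma}\label{closed}
The preorder $\U$ is $\sigma$-closed.
\end{lemma}

\begin{proof}
Let $p_0\geq p_1\geq\dots$ be given. All but finitely many blocks $b$ of $p_n$ satisfy $|b|\geq(1-2^{-n})(\max b+1)$ and, for every $i\leq n$, are subsets of $A_{p_i}$ and include a block of $p_i$. Choose such a block $b_n$ of $p_n$ above $b_{n-1}$. Then $\langle b_n:n<\omega\rangle$ is a lower bound.
\end{proof}

\begin{lemma}\label{compatible}
Suppose that infinitely many blocks of $p$ are subsets of $A_q$, and infinitely many blocks of $q$ are subsets of $A_p$. Then $p$ and $q$ are compatible.
\end{lemma}

\begin{proof}
Pick such blocks $b_n$ of $p$ and $b'_n$ of $q$ alternately, each one above the preceding one. Then $\langle b_n\cup b'_n:n<\omega\rangle$ is a common extension.
\end{proof}

\begin{proposition}\label{filter}
Let $K$ be $\U$-generic. Then
\[
\cF=\{A\subseteq\omega:(\exists p\in K)(A_p\subseteq^*A)\}
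\]
is a nonmeager $P$-filter whose members have upper density one.
\end{proposition}

\begin{proof}
By Lemma~\ref{closed} no reals are added, and every countable subset of $K$ has a lower bound in $K$. Hence $\cF$ is a $P$-filter. Given $p$ and a partition of $\omega$ into finite intervals, a sufficiently sparse subsequence $q$ of $p$ has the property that $A_q$ misses infinitely many of the intervals. By density and Fact~\ref{talagrand}, $\cF$ is not meager.
\end{proof}

\begin{remark}
If we only allowed subsequences, the forcing below a condition would be $\mathcal P(\omega)/\mathrm{fin}$, and it would add a nonmeasurable set. Merging is what prevents this.
\end{remark}

\section{Deciding families of finite sets}

In this section a \emph{family} is a set of nonempty finite subsets of $\omega$.

\begin{definition}
Let $p\in\U$ and let $\cA$ be a family.
\begin{enumerate}
\item $p$ \emph{accepts} $\cA$ if all but finitely many blocks of $p$ include a member of $\cA$.
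\item $p$ \emph{rejects} $\cA$ if for some $m$ the set $A_p\setminus m$ includes no member of $\cA$.
\item $p$ \emph{decides} $\cA$ if it accepts or rejects $\cA$.
\end{enumerate}
\end{definition}

Acceptance and rejection exclude each other, and both are inherited by stronger conditions. The next lemma says that ground model conditions can decide the families added by a bounding forcing.

\begin{lemma}\label{merge}
Let $\Q$ be $\omega^\omega$-bounding, let $c\in\Q$, and let $\dot\cA$ be a $\Q$-name for a family. For every $p\in\U$ there are $q\leq p$ and $d\leq c$ such that $d$ forces that $q$ decides $\dot\cA$.
\end{lemma}

\begin{proof}
If some $d\leq c$ forces that $p$ rejects $\dot\cA$, we take $q=p$. Otherwise $c$ forces that for every $m$ there is $n$ such that $A_p\cap[m,n)$ includes a member of $\dot\cA$. Since $\Q$ is bounding, there are $d\leq c$ and $g\in\omega^\omega$ such that
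\[
d\Vdash(\forall m)\bigl(A_p\cap[m,g(m))\text{ includes a member of }\dot\cA\bigr).
\]
Merge consecutive blocks of $p$ so that each new block $b$ satisfies $\max b\geq g(\min b)$, and call the result $q$. Each such $b$ includes $A_p\cap[\min b,g(\min b))$. Thus $d$ forces that $q$ accepts $\dot\cA$.
\end{proof}

Once all families are decided, mutually generic conditions cannot conflict. Below, a \emph{lower bound} of a set $H$ of conditions is a condition that is stronger than every member of $H$.

\begin{lemma}\label{amalgamU}
Let $N$ be a transitive model of $\ZFC$ and let $H\in N$ be a subset of $\U$ such that every family in $N$ is decided by some member of $H$. Let $g_0,g_1$ be mutually generic over $N$, and let $q_i\in N[g_i]$ be a lower bound of $H$ for $i<2$. Then $q_0$ and $q_1$ are compatible.
\end{lemma}

\begin{proof}
By Lemma~\ref{compatible} and symmetry, it suffices to show that infinitely many blocks of $q_0$ are subsets of $A_{q_1}$. Suppose not. Fix names $\dot q_i$ for the respective factors, a pair $(s_0,s_1)\in g_0\times g_1$ and $m<\omega$ such that $(s_0,s_1)$ forces
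\begin{equation}\label{noblock}
\text{no block $b$ of $\dot q_0$ with $\min b\geq m$ is a subset of $A_{\dot q_1}$.}
\end{equation}
In $N$ define the family
\[
\cA=\{b:\min b\geq m\wedge(\exists s\leq s_0)(s\Vdash b\text{ is a block of }\dot q_0)\}.
\]
All but finitely many blocks of $q_0$ belong to $\cA$, so $q_0$ accepts $\cA$. As $q_0$ is a lower bound of $H$, no member of $H$ rejects $\cA$. Hence some member of $H$ accepts $\cA$, and then so does $q_1$.

Pick $b\in\cA$ with $b\subseteq A_{q_1}$, and $s_1'\leq s_1$ forcing this inclusion. Pick $s_0'\leq s_0$ forcing that $b$ is a block of $\dot q_0$. The pair $(s_0',s_1')$ contradicts \eqref{noblock}.
\end{proof}

\section{A set that splits all superperfect sets}

For Miller measurability we add an uncountable set that has a countable intersection with every bounded set. Such sets are classical in $\ZFC$, and we use the obvious forcing.

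\begin{definition}
A condition in $\A$ is a pair $(a,f)$, where $a\subseteq\omega^\omega$ is countable and $f\in\omega^\omega$. We let $(a',f')\leq(a,f)$ iff $a'\supseteq a$, $f\leq^*f'$, and no $z\in a'\setminus a$ satisfies $z\leq^*f$. For a generic filter $K$ we put $\Lambda=\bigcup\{a:(a,f)\in K\}$.
\end{definition}

The preorder $\A$ is $\sigma$-closed. A lower bound of a decreasing sequence is given by the union of its first coordinates and any $\leq^*$-bound of its second coordinates.

\begin{proposition}\label{splits}
Every superperfect set meets both $\Lambda$ and its complement. In particular, $\Lambda$ is not Miller measurable.
\end{proposition}

\begin{proof}
Let $S$ be superperfect. Given $(a,f)$, pick $z\in S$ with $z\not\leq^*f$. Then $(a\cup\{z\},f)\leq(a,f)$. By density, $S\cap\Lambda\neq\emptyset$. Next, let $C\subseteq S$ be compact and perfect. By density there is $(a,f)\in K$ such that $f$ bounds $C$. Then $\Lambda\cap C\subseteq a$, so $C\not\subseteq\Lambda$.
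\end{proof}

\begin{lemma}\label{amalgamA}
Let $N$ be a transitive model of $\ZFC$ and let $H\in N$ be a subset of $\A$ whose second coordinates are $\leq^*$-cofinal in $\omega^\omega\cap N$. Let $g_0,g_1$ be mutually generic over $N$, and let $(a_i,f_i)\in N[g_i]$ be a lower bound of $H$ for $i<2$. Then these two conditions are compatible.
\end{lemma}

\begin{proof}
We show that $(a_0\cup a_1,\max(f_0,f_1))$ is a common extension. By symmetry it is enough to check that $z\not\leq^*f_0$ for $z\in a_1\setminus a_0$. For every $(a,f)\in H$ we have $a\subseteq a_0$, hence $z\in a_1\setminus a$, hence $z\not\leq^*f$. So no function in $N$ bounds $z$.

Suppose that $(s_0,s_1)\in g_0\times g_1$ forces $\dot z(n)\leq\dot f_0(n)$ for all $n\geq m$. In $N$, let $h(n)$ be a value that some extension of $s_0$ forces for $\dot f_0(n)$. Then $s_1$ forces $\dot z(n)\leq h(n)$ for all $n\geq m$, a contradiction.
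\end{proof}

\section{Measurability}

Let $\kappa$ be inaccessible, let $G$ be $\Coll(\omega,{<}\kappa)$-generic over $V$, and put $W=V[G]$. We call $N$ \emph{small} if $N=V[g]$ for some $g\in W$ that is generic for a forcing of size ${<}\kappa$. We use the following standard facts, together with the homogeneity of the collapse.

\begin{fact}[Solovay \cite{Solovay}]\label{solovay}
Let $N$ be small.
\begin{enumerate}
\item $W$ is a $\Coll(\omega,{<}\kappa)$-generic extension of $N$.
\item A forcing of size ${<}\kappa$ in $N$ has, as counted in $W$, only countably many subsets in $N$. Its generic extensions of $N$ inside $W$ are small.
\item Every real of $W$ lies in such an extension of $N$.
\end{enumerate}
\end{fact}

We put $\bP=\U\times\A$. This forcing is $\sigma$-closed, and its order is absolute between the models that we consider.

\begin{definition}
Let $N$ be small. A directed set $H\in N$ of conditions of $\bP^N$ is \emph{complete for $N$} if
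\begin{enumerate}[(C1)]
\item every family in $N$ is decided by $p$ for some $(p,(a,f))\in H$;
\item every function in $\omega^\omega\cap N$ is bounded by $f$ for some $(p,(a,f))\in H$.
\end{enumerate}
\end{definition}

In $W$ such a set $H$ is countable, and so it has a lower bound.

\begin{lemma}\label{decision}
Let $H$ be complete for a small model $N$. Let $\varphi$ be a statement of the forcing language of $\bP$, with parameters from $N$ and the canonical names $\dot\cF$ and $\dot\Lambda$. Then, in $W$, either all lower bounds of $H$ force $\varphi$, or all of them force $\neg\varphi$.
\end{lemma}

\begin{proof}
Otherwise there are lower bounds $r_0\Vdash\varphi$ and $r_1\Vdash\neg\varphi$. Conditions are coded by reals. So $r_0$ and $r_1$ are conditions in $N[g]$, for some $g$ that is generic for a forcing $R\in N$ of size ${<}\kappa$. By Fact~\ref{solovay} and homogeneity there are $s\in g$ and $R$-names $\dot r_0,\dot r_1$ such that, over $N$, the condition $s$ forces:
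\begin{quote}
$\dot r_0$ and $\dot r_1$ are lower bounds of $H$ in $\bP$, and $\Coll(\omega,{<}\kappa)$ forces that $\dot r_0\Vdash_{\bP}\varphi$ and $\dot r_1\Vdash_{\bP}\neg\varphi$.
\end{quote}
In $W$ choose filters $g_0,g_1\subseteq R$ that contain $s$ and are mutually generic over $N$. Since $W$ is a collapse extension of each $N[g_i]$, in $W$ the condition $\dot r_0[g_0]$ forces $\varphi$ and the condition $\dot r_1[g_1]$ forces $\neg\varphi$. But they are compatible by Lemmas~\ref{amalgamU} and~\ref{amalgamA}.
\end{proof}

We will apply this to extensions by a random real, and by a generic real for one of the following forcings.

\begin{definition}
A Borel tree-forcing $\Q$ on $2^{<\omega}$ has \emph{finite fusion} if there are Borel relations $\leq_n$, each contained in $\leq$, for which $\ZFC$ proves the following (uniformly in a real parameter, if there is one).
\begin{enumerate}[(F1)]
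\item If $c_{n+1}\leq_nc_n$ for all $n$, then $\bigcap_nc_n\in\Q$.
\item For all $c\in\Q$, $n<\omega$ and open dense $D\subseteq\Q$ there are $d\leq_nc$ and $k<\omega$ such that $d\restric t\in D$ for all $t\in d\cap2^k$.
\end{enumerate}
\end{definition}

\begin{example}\label{examples}
Sacks and Silver forcing have finite fusion. So does $\silver^+_\varepsilon$, by Fact~2.4 and the proof of Lemma~2.5 in \cite{LMS}.
\end{example}

Applying (F2) to the sets of conditions that decide the successive values of a name, we see that such a forcing is $\omega^\omega$-bounding, and that every real in the extension is the image of the generic real under a Borel function from the ground model. The random forcing of any Borel probability measure has these two properties as well. The next lemma plays the role of \cite[Lemma~8.1]{LMS}.

\begin{lemma}\label{branches}
Let $\Q$ have finite fusion, let $N$ be a small model containing its code, and let $c\in\Q\cap N$. In $W$ there is $d\leq c$ all of whose branches are $\Q$-generic over $N$.
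\end{lemma}

\begin{proof}
In $W$ enumerate the open dense subsets of $\Q^N$ that lie in $N$ as $D_n$, $n<\omega$. Starting with $c_0=c$, choose $c_{n+1}\leq_nc_n$ in $N$ as in (F2) for $D_n$. Put $d=\bigcap_nc_n$. For $x\in[d]$, the set $\{e\in\Q^N:x\in[e]\}$ is upward closed and meets every $D_n$.

To see that it is directed, let $e,e'$ be in it. The conditions $u$ with $u\subseteq e\cap e'$ or $[u]\cap[e]\cap[e']=\emptyset$ form an open dense set in $N$: if $u$ has a node $t\notin e\cap e'$, pass to $u\restric t$. So $x$ is a branch of such a $u$, and the first alternative must hold for it.
\end{proof}

\begin{lemma}\label{preservation}
Let $N_0$ be small, let $H\in W$ be $\bP^{N_0}$-generic over $N_0$, and put $N_1=N_0[H]$. Let $\Q$ be the random forcing of a Borel probability measure, or a forcing with finite fusion, coded in $N_0$. If $x\in W$ is $\Q$-generic over $N_1$, then $H$ is complete for $N_1[x]$.
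\end{lemma}

\begin{proof}
The models $N_0$ and $N_1$ have the same reals. Hence they have the same $\Q$, and $x$ is also generic over $N_0$. Every real of $N_1[x]$ is the image of $x$ under a Borel function coded in $N_0$, so it belongs to $N_0[x]$. In particular, every function in $\omega^\omega\cap N_1[x]$ is bounded by one in $N_0$, and (C2) follows from the genericity of $H$.

For (C1), let $\cA\in N_1[x]$ be a family. It has a $\Q$-name $\dot\cA\in N_0$. Let $D$ be the set of all $d\in\Q^{N_0}$ such that, for some $(p,(a,f))\in H$, the condition $d$ forces over $N_0$ that $p$ decides $\dot\cA$. Clearly $D\in N_1$. Given $c\in\Q^{N_0}$, Lemma~\ref{merge} in $N_0$ and the genericity of $H$ yield a member of $D$ below $c$. So $D$ is dense, and the generic filter of $x$ meets it.
\end{proof}

\section{A model for Lebesgue without Miller measurability}

Let $K$ be $\bP$-generic over $W$, and let $\cF$ and $\Lambda$ be the sets of reals that it adds. We put
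\[
M=L(\R,\cF,\Lambda)^{W[K]}.
\]
Like every model of this form inside a model of $\ZFC$, it satisfies $\ZF+\DC$. The models $W$, $W[K]$ and $M$ have the same reals.

\begin{theorem}\label{main}
In $M$, every subset of $2^\omega$ is universally measurable, and it is $\Q$-measurable for every tree-forcing $\Q$ with finite fusion.
\end{theorem}

\begin{proof}
Every $X\subseteq2^\omega$ in $M$ is definable in $M$ from $\cF$, $\Lambda$, a real $z$ and finitely many ordinals. Fix such a definition. Let $\varphi(x)$ be the statement of the forcing language saying that $x$ satisfies it, and let $\dot X$ be the corresponding name. Fix also a Borel probability measure $\nu$, or else a forcing $\Q$ with finite fusion and a condition $c\in\Q$. In the first case let $\Q$ be the random forcing of $\nu$. We argue by density in $W$, so let $r\in\bP$.

Choose a small model $N_0$ that contains $z$ and codes for $r$ and for $\nu$, or for $\Q$ and $c$. Let $H\in W$ be $\bP^{N_0}$-generic over $N_0$ with $r\in H$, and put $N_1=N_0[H]$. Let $r^*\in\bP$ be a lower bound of $H$. Let $\theta(x)$ be the statement
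\begin{center}
``$\Coll(\omega,{<}\kappa)$ forces that all lower bounds of $H$ force $\varphi(x)$''.
\end{center}
Suppose that $x\in W$ is $\Q$-generic over $N_1$. By Lemma~\ref{preservation}, $H$ is complete for the small model $N_1[x]$. By Lemma~\ref{decision} and homogeneity, in $W$ we have
\begin{equation}\label{transfer}
\begin{aligned}
N_1[x]\models\theta(x)&\ \Rightarrow\ r^*\Vdash x\in\dot X,\\
N_1[x]\models\neg\theta(x)&\ \Rightarrow\ r^*\Vdash x\notin\dot X.
\end{aligned}
\end{equation}
Note that $r^*$ does not depend on $x$.

\emph{Case 1: the measure $\nu$.} Let $E$ be a Borel set, coded in $N_1$, that represents the Boolean value of $\theta(\dot x)$, where $\dot x$ names the random real. By \eqref{transfer}, $r^*$ forces that $\dot X\triangle E$ contains no real that is $\nu$-random over $N_1$. The other reals are covered by the countably many Borel $\nu$-null sets coded in $N_1$. So $r^*$ forces that $\dot X$ differs from $E$ by a subset of a Borel null set.

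\emph{Case 2: finite fusion.} In $N_1$ choose $c'\leq c$ that decides $\theta(\dot x)$. By Lemma~\ref{branches} there is $d\leq c'$ in $W$ all of whose branches are generic over $N_1$. By \eqref{transfer}, $r^*$ forces $[d]\subseteq\dot X$ or it forces $[d]\cap\dot X=\emptyset$.

In both cases $r^*\leq r$ forces the desired conclusion. The witnesses are coded by reals, and so they belong to $M$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Clauses (1) and (2) hold in $M$ by Theorem~\ref{main} and Example~\ref{examples}. Clauses (3) and (4) follow from Propositions~\ref{filter} and~\ref{splits}, since the properties stated there quantify only over reals.
\end{proof}

By \cite{Shelah84}, clause (1) implies that $\omega_1$ is inaccessible in $L$. So the Main Theorem is an equiconsistency. The failure of regularity in $M$ is not special to Miller forcing.

\begin{corollary}
In $M$, let $\Q$ be a tree-forcing and $c\in\Q$. Suppose that $F\colon[c]\to\omega^\omega$ is a Borel function that is unbounded on $[d]$ for every $d\leq c$. Then $F^{-1}(\Lambda)$ is not $\Q$-measurable.
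\end{corollary}

\begin{proof}
For $d\leq c$, the image of $[d]$ is analytic and unbounded. By a theorem of Kechris \cite{Kechris}, every such set includes a superperfect set. Now apply Proposition~\ref{splits}.
\end{proof}

\section{Laver measurability makes all filters meager}

The filter in the Main Theorem cannot coexist with the Baire property or the Ramsey property for all sets. The same is true of Laver measurability. The argument adapts the one of Mathias \cite{Mathias} and is probably known.

\begin{proposition}[$\ZF+\DC$]\label{laver}
If all sets of reals are Laver measurable, then every filter is meager.
\end{proposition}

\begin{proof}
Let $\cF$ be a nonmeager filter. For strictly increasing $\ell\in\omega^\omega$ put $E(\ell)=\bigcup_n[\ell(2n),\ell(2n+1))$, and let $X=\{\ell:E(\ell)\in\cF\}$. We show that every Laver tree $T$ of strictly increasing sequences has a branch in $X$ and a branch outside $X$.

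Choose $0=m_0<m_1<\dots$ such that every node of $T$ that extends the stem and has all entries below $m_i$ can be extended in $T$ by two entries from $[m_i,m_{i+1})$. This is possible because there are only finitely many such nodes. By Fact~\ref{talagrand}, some $A\in\cF$ misses infinitely many of the intervals $[m_i,m_{i+1})$.

Start from a node above the stem, and repeatedly append two entries from an interval that $A$ misses. If the starting node has odd length, the resulting branch $\ell$ satisfies $A\subseteq^*E(\ell)$, so $\ell\in X$. If it has even length, then $A\cap E(\ell)$ is finite, so $\ell\notin X$.
\end{proof}

The table lists the regularity properties that hold for all sets in $M$.

\vspace{3mm}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
Random & $\silver^+_\varepsilon$ & Silver & Sacks & Miller & Cohen & Laver & Mathias\\ \hline
\cmark & \cmark & \cmark & \cmark & \xmark & \xmark & \xmark & \xmark\\ \hline
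\end{tabular}
\end{center}
\vspace{3mm}

Our method does not seem to give a measure in place of a filter. A merged block has to be kept whole, whereas assigning a measure to a new set may require choosing between its parts.

\begin{question}
Is it consistent with $\ZF+\DC$ that all sets of reals are Lebesgue measurable and that there is a finitely additive probability measure on $\mathcal P(\omega)$ that vanishes on singletons?
\end{question}

\end{document}
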